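\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\CC}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}

\title{Simple Finite Filippov Pseudoalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

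\begin{document}
\maketitle

\begin{abstract}
We classify simple and semisimple $n$-Lie (Filippov) pseudoalgebras,
$n\ge 3$, that are finitely generated over $H=U(\h)$, where $\h$ is a
finite-dimensional complex Lie algebra. An odd part is allowed, but it
turns out to be zero. The simple ones form four families, three of which
are not current algebras over ordinary algebras. In particular, for each
$n\ge3$ there are exactly two simple finite $n$-Lie conformal
superalgebras. We also treat $H=U(\h)\#\CC[\Gamma]$ and describe simple
finite Malcev pseudoalgebras.
\end{abstract}

\section{Introduction}\label{sec1}

A Lie conformal algebra \cite{K1} records the commutation relations of a
family of local fields in one variable. It is a module over $\CC[\partial]$
whose bracket is given by bidifferential operators. Replacing
$\CC[\partial]$ with a cocommutative Hopf algebra $H$ leads to
$H$-pseudoalgebras \cite{BDK}. These include ordinary algebras ($H=\CC$)
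and translation-invariant local brackets in several variables. Operations
of any arity and polylinear identities make sense in this setting
\cite{BDK,Kol1}. So every variety of algebras gives rise to a
Killing--Cartan problem: to find its simple pseudoalgebras that are finite,
i.e., finitely generated over~$H$.

For Lie conformal algebras this problem was solved in \cite{DK}, for Lie
conformal superalgebras in \cite{FK}, and for Lie and associative
pseudoalgebras in \cite{BDK}. Simple finite Jordan conformal algebras
\cite{Z} and Jordan pseudoalgebras over $U(\h)$ \cite{Kol2} are current
algebras, whereas Jordan conformal superalgebras provide further examples
\cite{KR}. Finite Novikov conformal algebras were studied recently in
\cite{KL}. All these results concern binary operations.

The $n$-ary counterpart of a Lie algebra was introduced by Filippov
\cite{F2}. It has a skew-symmetric $n$-ary product whose multiplication
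operators are derivations; the basic example is the Nambu bracket. For
$n\ge3$, Ling \cite{Ling} proved that there is only one simple
finite-dimensional complex Filippov algebra. Cantarini and Kac \cite{CK}
found all simple linearly compact Filippov superalgebras. The conformal
version of the notion was introduced in \cite{WLW}. To our knowledge, the
simple finite objects have not been classified, even for $n=3$ and
$H=\CC[\partial]$.

We solve this problem for all $n\ge3$ and all $H=U(\h)$, $\dim\h<\infty$,
including the super case (Theorem~\ref{thm:main}). Besides the current
algebra over the vector product algebra, there are three families. They are
attached to subalgebras of $\h$ of dimension $n$ (with a trace form),
$n-1$, and~$1$. We also find all finite semisimple Filippov pseudoalgebras
(Theorem~\ref{thm:ss}). The answer differs from the Lie case: for $n\ge3$
there is no analogue of the semidirect product of the Virasoro algebra with
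a current algebra.

Our problem is an $n$-ary analogue of that of Kolesnikov \cite{Kol2}, who
builds a graded Lie object
from the multiplication operators by a Tits--Kantor--Koecher (TKK)
construction, reads off the possibilities from a Lie classification, and
returns to the pseudoalgebra. For an $n$-ary product the graded object is a
Lie superalgebra, so the classification in \cite{BDK} does not apply to it.
We therefore pass to annihilation algebras, as in \cite{BDK,KR}. For simple
linearly compact algebras the TKK step was carried out in \cite{CK}, and we
use that theorem without reproving it. Our work consists of the reduction
to this case and of the way back. The degree zero component of the TKK
algebra controls both the action of $\h$ and the position of a simple ideal
in a larger algebra. The reduction uses no identities, so it also gives the
simple finite Malcev pseudoalgebras (Theorem~\ref{thm:malcev}).

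Section~\ref{sec2} fixes the notation and presents the examples.
In Section~\ref{sec3} we recall the TKK construction for Filippov algebras
and use its degree zero component to study derivations and ideals.
The classification theorems are proved in Section~\ref{sec4}.

\section{Preliminaries on pseudoalgebras and Filippov algebras}\label{sec2}

The base field is $\CC$. All algebras and modules are $\mathbb Z_2$-graded,
ideals and subcoalgebras are graded, and Hopf algebras are even. We omit
the prefix ``super'' and write formulas for even elements; the general ones
are obtained by the rule of signs.

\subsection{Hopf algebras}

Except in Subsection~\ref{subsec:smash}, $H=U(\h)$ with $\dim\h<\infty$.
For a subalgebra $\dd\subseteq\h$ put $H_\dd=U(\dd)$. The ring $H$ is a
Noetherian domain, free over $H_\dd$ on both sides. A finitely generated
$H$-module $Q$ is torsion if and only if $\Hom_H(Q,H)=0$.

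Denote by $h^{(j)}\in H^{\otimes n}$ the tensor with $h$ in the $j$th place
and $1$ elsewhere. The iterated coproduct $\Delta$ makes $H^{\otimes n}$ a
right $H$-module. For each $j$, the tensor products of PBW monomials with
$1$ in the $j$th place form a basis of this module \cite[Section~2]{BDK}.
So an element of $H^{\otimes n}\otimes_H V$ has uniquely determined
\emph{coefficients} in $V$ with respect to such a basis. It lies in
$H^{\otimes n}\otimes_H U$, for a submodule $U$, if and only if its
coefficients lie in $U$. It also follows that for $n\ge2$ the space
$H^{\otimes n}\otimes_H V$ is a free left module over each tensor factor.

\begin{lemma}\label{lem:ext}
Let $\dim\dd\ge2$, and let $N$ be a submodule of codimension one in a left
or right $H_\dd$-module $\hat N$. Every homomorphism from $N$ to a free
$H_\dd$-module $F$ extends uniquely to $\hat N$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, $\Ext^i(\hat N/N,F)$ is the homology of $\dd$ in
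degree $\dim\dd-i$ with coefficients in a twist of $F$ by a character.
This twist is free, so $\Ext^0=\Ext^1=0$.
\end{proof}

\subsection{Pseudoalgebras}

An \emph{$n$-ary pseudoalgebra}, $n\ge 2$, is a left $H$-module $V$ with an
$H^{\otimes n}$-linear map
\[
\mu:\ V^{\otimes n}\to H^{\otimes n}\otimes_H V .
\]
Subalgebras and ideals are submodules satisfying the usual conditions on
the coefficients of products. Let $V'$ be the submodule generated by the
coefficients of all products. We call $V$ \emph{perfect} if $V'=V$,
\emph{simple} if $V'\neq0$ and there are no ideals other than $0$ and $V$,
and \emph{semisimple} if $I'\ne0$ for every nonzero ideal $I$. If $P$ is an
$H_\dd$-pseudoalgebra, its product extends by linearity to the
\emph{current} pseudoalgebra $\Cur P=H\otimes_{H_\dd}P$. Clearly,
$(\Cur P)'=\Cur P'$.

To substitute an element of $H^{\otimes m}\otimes_H V$ for the $j$th
argument of $\mu$, one regards $\mu$ as an $H$-linear map in this argument
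and applies the functor $H^{\otimes m}\otimes_H(\cdot)$. A permutation of
arguments is accompanied by the same permutation of tensor factors. These
rules give a meaning to every polylinear identity \cite{BDK,Kol1}.

\begin{definition}
An $n$-ary algebra or pseudoalgebra is a \emph{Filippov} one if its product
is skew-symmetric and satisfies
\begin{equation}\label{eq:F}
[a_1,\dots,a_{n-1},[b_1,\dots,b_n]]
=\sum_{i=1}^n[b_1,\dots,[a_1,\dots,a_{n-1},b_i],\dots,b_n].
\end{equation}
Whenever we use this term, we assume $n\ge3$.
\end{definition}

Since $H^{\otimes m}$ is free, the result of a substitution has
coefficients in a given submodule if and only if this holds for every
coefficient of the substituted element. Hence \eqref{eq:F} implies, as for
ordinary algebras, that $I'$ is an ideal whenever $I$ is.

\begin{lemma}\label{lem:tor}
A product with a torsion argument is zero. If $U$ is a subalgebra of $V$
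and $V/U$ is torsion, then $V'\subseteq U$.
\end{lemma}

\begin{proof}
The first claim holds because $H^{\otimes n}\otimes_HV$ is free over each
tensor factor. Suppose all products with at most $k$ arguments outside $U$
have coefficients in $U$. Fix $k$ arguments in $V$ and $n-k-1$ in $U$.
The remaining argument defines an $H$-linear map
$V/U\to H^{\otimes n}\otimes_H(V/U)$ from a torsion module to a free one.
This map is zero, and we conclude by induction on $k$.
\end{proof}

\subsection{Annihilation algebras and dual coalgebras}\label{subsec:dual}

The dual algebra $X=H^*$ is an algebra of formal power series in $\dim\h$
variables. We make it an $H$-bimodule by
\[
\langle xh,g\rangle=\langle x,hg\rangle,\qquad
\langle hx,g\rangle=\langle x,gh\rangle .
\]
Under either action, a basis of $\h$ becomes an $X$-basis of the module of
formal vector fields. We write $X_\dd$ for $H_\dd^*$.

The \emph{annihilation algebra} \cite{BDK} of $V$ is $\A(V)=X\otimes_HV$
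with the product
\begin{equation}\label{eq:ann}
[x_1\otimes v_1,\dots,x_n\otimes v_n]=\sum (x_1f_1)\cdots(x_nf_n)\otimes w,
\end{equation}
where $\mu(v_1,\dots,v_n)=\sum(f_1\otimes\dots\otimes f_n)\otimes_Hw$.
The Lie algebra $\h$ acts on it from the left by derivations.

Let $V$ be finite. Then $V^\vee=\Hom_H(V,H)$ is a submodule of a free right
$H$-module of finite rank, and
$\Hom_{H^{\otimes n}}(V^{\otimes n},H^{\otimes n})=(V^\vee)^{\otimes n}$.
So $V^\vee$ is an $n$-ary coalgebra (cf.~\cite{BL}):
\[
\delta:\ V^\vee\to(V^\vee)^{\otimes n},\qquad
\delta\varphi=(\id\otimes_H\varphi)\circ\mu,\qquad
\delta(\varphi h)=\delta(\varphi)\Delta(h).
\]
If $V$ is perfect, then $\delta$ is injective.

The pairing $\langle x\otimes v,\varphi\rangle=\langle x,\varphi(v)\rangle$
identifies $\A(V)$ with $(V^\vee)^*$; this is clear for free modules and
follows in general from a finite presentation. The product \eqref{eq:ann}
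is dual to $\delta$. Thus $\A(V)$ is a linearly compact algebra, and its
closed ideals are the annihilators of \emph{subcoalgebras}, i.e., of
subspaces $C$ with $\delta C\subseteq C^{\otimes n}$. A linearly compact
algebra is called simple if its product is nonzero and it has no nontrivial
closed ideals.

The same duality holds for composite operations. Hence every polylinear
identity of $V$ holds in $\A(V)$. Conversely, if $C$ is a subcoalgebra, then
$C^\perp=\bigcap_{\varphi\in C}\ker\varphi$ is an ideal of $V$, and
$V/C^\perp$ satisfies all polylinear identities of $C^*$.

\subsection{Examples}

Put $\OO_r=\CC[[x_1,\dots,x_r]]$ and $D_i=\partial/\partial x_i$.

\begin{example}[see \cite{F2,Dz,CK}]\label{ex:ord}
The following are Filippov algebras of the form $\hat\s=\OO_r\otimes E$.
\begin{itemize}
\item[(O)] $r=0$, $E=\CC^{n+1}$, with the vector product:
$([a_1,\dots,a_n],b)=\det(a_1,\dots,a_n,b)$.
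\item[(S)] $r=n$, $E=\CC$, and $[f_1,\dots,f_n]=\det(D_if_j)$.
\item[(W)] $r=n-1$, $E=\CC$, and $[f_1,\dots,f_n]$ is the determinant with
columns $(f_j,D_1f_j,\dots,D_rf_j)$.
\item[(SW)] $r=1$, $E=\CC^{n-1}$, and
$[s_1,\dots,s_n]=\sum_i(-1)^{n-i}\det(s_1,\dots,\widehat{s_i},\dots,s_n)\,D_1s_i$.
\end{itemize}
Let $\s=\hat\s/\CC1$ in type (S), and $\s=\hat\s$ otherwise. The algebras
$\s$ are simple.
\end{example}

In types (W) and (SW), respectively, we have
\begin{equation}\label{eq:gauge}
[uf_1,\dots,uf_n]=u^n[f_1,\dots,f_n],\qquad
[gs_1,\dots,gs_n]=\det(g)\,g[s_1,\dots,s_n]
\end{equation}
for $u\in\OO_r$ and $g\in GL_{n-1}(\OO_1)$. The first formula follows by
row operations. The second follows from Cramer's relation
$\sum_i(-1)^i\det(s_1,\dots,\widehat{s_i},\dots,s_n)s_i=0$.

\begin{example}\label{ex:std}
Let $\dd$ be a Lie algebra with a basis $\partial_1,\dots,\partial_r$, where
$r$ and $E$ are as above. Define \emph{standard} pseudoalgebras
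$P=H_\dd\otimes E$ as follows; if $E=\CC$, we write $e$ for the generator.
\begin{itemize}
\item[(O)] $\dd=0$, and $P=O$ is the vector product algebra.
\item[(S)] Let $\chi\in\dd^*$ be a trace form, i.e., $\chi([\dd,\dd])=0$,
and put $\bar\partial=\partial+\chi(\partial)$. The product in
$P=S(\dd,\chi)$ is
\[
\mu(e,\dots,e)=\sum_{\sigma\in S_n}\sgn\sigma\,
(\bar\partial_{\sigma1}\otimes\dots\otimes\bar\partial_{\sigma n})\otimes_{H_\dd}e .
\]
\item[(W)] The product in $P=W(\dd)$ is given by the same formula with
$\partial_1,\dots,\partial_{n-1},1$ in place of
$\bar\partial_1,\dots,\bar\partial_n$.
\item[(SW)] Let $\dd=\CC\partial$. The product of $v_1,\dots,v_n\in E$ in
$P=SW(\dd)$ is
\[
\mu(v_1,\dots,v_n)=\sum_i(-1)^{n-i}\det(v_1,\dots,\widehat{v_i},\dots,v_n)\,
\partial^{(i)}\otimes_{H_\dd}v_i .
\]
\end{itemize}
A change of basis in $\dd$ multiplies $\mu$ by a scalar, which can be
removed by rescaling $E$.
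\end{example}

In each case $\A(P)=X_\dd\otimes E$ is isomorphic to the algebra $\hat\s$
of the same type. This is clear for (O) and (SW). In type (W), the two
products differ by an invertible factor from $X_\dd$, which is removed by
\eqref{eq:gauge}. In type (S), let $u\in X_\dd$ be the character of $H_\dd$
extending $\chi$. Then
\begin{equation}\label{eq:u}
(uf)\partial=u\,(f\bar\partial),\qquad f\in X_\dd,\ \partial\in\dd .
\end{equation}
So multiplication by $u$ turns the product into
$df_1\wedge\dots\wedge df_n/\omega$ for a formal volume form $\omega$, and
$\omega=dx_1\wedge\dots\wedge dx_n$ in suitable coordinates. Since $P$ is
free, Subsection~\ref{subsec:dual} shows that $P$ is a Filippov
pseudoalgebra. So is $\Cur P$ for $\dd\subseteq\h$.

\begin{proposition}\label{prop:simple}
For every standard $P$ the pseudoalgebra $\Cur P'$ is simple. We have
$P'=P$ except in type \textup{(S)}, where
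\begin{equation}\label{eq:der}
S(\dd,\chi)'=\sum_{\partial\in\dd}H_\dd\bigl(\partial+n\chi(\partial)+\tr\ad\partial\bigr)e
\end{equation}
has codimension one.
\end{proposition}

\begin{proof}
In types (O) and (SW), let an ideal $I$ of $\Cur P$ contain
$w=\sum_kh_kw_k\ne0$, where $w_k\in E$ and the $h_k\in H$ are linearly
independent. In type (O), all $[v_1,\dots,v_{n-1},w_k]$ with $v_i\in E$ lie
in $I$, so $E\subseteq I$. In type (SW),
\[
\mu(v,v,v_3,\dots,v_{n-1},w)=\pm h^{(n)}\bigl(\partial^{(1)}-\partial^{(2)}\bigr)\otimes_Hv,
\qquad h=\sum_k\det(v,v_3,\dots,v_{n-1},w_k)h_k .
\]
Substitute $\partial^{(1)}=\Delta(\partial)-\sum_{j>1}\partial^{(j)}$. The
only term with $\partial$ in the second place is
$\mp2h^{(n)}\partial^{(2)}\otimes_Hv$. Since $h\ne0$ for generic
$v,v_3,\dots,v_{n-1}$, we again get $E\subseteq I$.

In types (S) and (W), $\Cur P$ is free of rank one. By
Lemma~\ref{lem:tor}, every nonzero subalgebra contains $\Cur P'$. Products
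of nonzero elements are nonzero because $H^{\otimes n}$ is a domain. Hence
$\Cur P'$ is simple.

It remains to find $P'$ in these two types. In type (W), substitute
$\partial^{(n)}=\Delta(\partial)-\sum_{j<n}\partial^{(j)}$. The coefficient
of $\partial_1\otimes\dots\otimes\partial_{n-1}\otimes1$ is then $ne$: the
identity and each transposition $(j\,n)$ contribute $e$. In type (S),
substitute
$\bar\partial^{(n)}=\Delta(\partial)+n\chi(\partial)-\sum_{j<n}\bar\partial^{(j)}$.
The last sum contributes
\[
-\frac12\sum_{j<n}\sum_\sigma\sgn\sigma\;
\bar\partial_{\sigma1}\otimes\dots\otimes[\partial_{\sigma j},\partial_{\sigma n}]
\otimes\dots\otimes\bar\partial_{\sigma(n-1)}\otimes1 .
\]
This tensor is skew-symmetric in the first $n-1$ places, and
$\bar\partial_{\sigma1}\otimes\dots\otimes\bar\partial_{\sigma(n-1)}\otimes1$
occurs in it with the factor $\sgn\sigma\,\tr\ad\partial_{\sigma n}$. So
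the nonzero coefficients of $\mu(e,\dots,e)$ are
$\pm(\partial_i+n\chi(\partial_i)+\tr\ad\partial_i)e$. Since
$n\chi+\tr\ad$ is a trace form, they generate a submodule of codimension one.
\end{proof}

For abelian $\dd$ and $\chi=0$, formula \eqref{eq:der} expresses the fact
that a Jacobian is a divergence.

\section{Tits--Kantor--Koecher construction for Filippov algebras}\label{sec3}

Let $A$ be a Filippov algebra. The skew-symmetric polylinear maps
$A^{j+1}\to A$, $j\ge-1$, form a graded Lie superalgebra. The TKK algebra
$\mathrm T(A)$ is its subalgebra generated by $A$, placed in degree $-1$
with reversed parity, and by the product of $A$, which has degree $n-1$
\cite{CK}. Its degree zero component is the Lie algebra spanned by the
\emph{inner derivations}
\[
L(a_1,\dots,a_{n-1}):\ z\mapsto[a_1,\dots,a_{n-1},z].
\]
This component plays the role of the structure algebra $\mathrm S_0(J)$ in
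\cite{Kol2}. By applying the classification of simple linearly compact Lie
superalgebras \cite{K2} to $\mathrm T(A)$, Cantarini and Kac obtained the
following result.

\begin{theorem}[\cite{CK}]\label{thm:CK}
For $n\ge3$, every simple linearly compact Filippov superalgebra over $\CC$
is isomorphic to one of the four algebras $\s$ of
Example~\textup{\ref{ex:ord}}. In particular, it is purely even.\qed
\end{theorem}

We regard $L$ as a linear map on $\Lambda^{n-1}A$. For every derivation $D$
we have $[D,L(b)]=L(Db)$. Another form of \eqref{eq:F} is
\begin{equation}\label{eq:P}
L([c_1,\dots,c_n],y)=\sum_{i=1}^n(-1)^{n-i}
L(c_1,\dots,\widehat{c_i},\dots,c_n)\,L(c_i,y),\qquad y\in\Lambda^{n-2}A .
\end{equation}

Let us describe the inner derivations of $\s$. Grade the polynomial
elements by $\deg x_i=1$. The product is homogeneous, so the operators
$L(b)$ with polynomial arguments span a graded Lie algebra
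$\g=\bigoplus_k\g_k$. All of them are induced by operators on $\hat\s$ of
the form
\begin{equation}\label{eq:first}
\xi\otimes1+m,\qquad \xi\ \text{a formal vector field},\quad
m\in\OO_r\otimes\operatorname{End}E .
\end{equation}
Hence $\dim\g_k<\infty$, and $\g_k=0$ for $k<-1$.

In type (O), $\g=\g_0=\mathfrak{so}_{n+1}$.

In type (S), $\g$ consists of all divergence-free polynomial vector fields,
by the Poincar\'e lemma. Thus $\g_0=\mathfrak{sl}_n$, and $\g_k$ is the
irreducible $\g_0$-module of highest weight $(k+1)\omega_1+\omega_{n-1}$.
The homogeneous components of $\s$ are irreducible of highest weights
$j\omega_1$, $j\ge1$. As $n\ge3$, all these weights are distinct.

In type (W), the operators $L(1,f_1,\dots,f_{n-2})$ span the
divergence-free fields, and $L(x_1,\dots,x_r)=\pm(\sum_ix_iD_i-1)$.
In type (SW), let $e_i$ be the standard basis of $E$. Then
$L(e_1,\dots,e_{n-1})=D_1$ and
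$L(e_1,\dots,x_1e_i,\dots,e_{n-1})=x_1D_1-e_{ii}$, where $e_{ii}$ is a
matrix unit. Therefore, in both of these types
\begin{equation}\label{eq:gl}
D_i\in\g_{-1},\qquad x_iD_j-\frac{\delta_{ij}}{n-1}\in\g_0,\qquad 1\le i,j\le r .
\end{equation}

\begin{lemma}\label{lem:der}
Every continuous derivation of $\s$ is induced by a unique derivation of
$\hat\s$ of the form \eqref{eq:first}, with $m$ constant in type
\textup{(S)}.
\end{lemma}

\begin{proof}
There is nothing to prove in type (O). Let $T$ be a continuous derivation.
Its homogeneous components $T_k$ are derivations of the polynomial part, so
$[T_k,\g_j]\subseteq\g_{j+k}$.

In types (W) and (SW), $\g_0$ contains the Euler operator up to a constant.
Hence $T_k\in\g_k$ for $k\ne0$. By \eqref{eq:gl}, after subtracting an
element of $\g_0$ we may assume that $T_0$ commutes with all $D_i$. An
operator of degree zero with this property is determined by its restriction
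to $E$, so it is a constant matrix. By continuity, $T=\sum_kT_k$ has the
form \eqref{eq:first}.

In type (S), apply complete reducibility to the $\g_0$-module
$\g_k+\CC T_k$. After subtracting an element of $\g_k$, we may assume that
$T_k$ commutes with $\g_0$. Then $T_k=0$ for $k\ne0$, and $T_0$ acts on the
component of degree $j$ by a scalar $\lambda_j$.Since $[T_0,D_1]\in\g_{-1}$, the difference $\lambda_j-\lambda_{j-1}$ does
not depend on $j\ge2$. So $T_0=\alpha\sum_ix_iD_i+\beta$. In total, $T$ is
induced by $\xi+\beta$, where $\beta$ and $\operatorname{div}\xi$ are
constants. On $\hat\s$, the failure of the Leibniz rule for $\xi+\beta$ is
the product multiplied by $(1-n)\beta-\operatorname{div}\xi$. This scalar
is zero because $T$ is a derivation. Finally, an operator $\xi+\beta$ that
maps $\hat\s$ into $\CC1$ is zero, which gives uniqueness.
\end{proof}

The next lemma fails for Lie algebras. It is the reason why semisimple
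Filippov pseudoalgebras have a simpler structure.

\begin{lemma}\label{lem:ideal}
Let $A$ be a linearly compact Filippov algebra, and let $B$ be a closed
ideal in which $[B,\dots,B]$ is dense. If $J$ is a closed ideal of $B$ and
$B/J$ is simple, then $J$ is an ideal of $A$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $J$ is preserved by every inner derivation
with at most $k$ arguments outside $B$. This is clear for $k=0$.

Let $k=1$. Take $a\in A$, $b\in\Lambda^{n-1}B$, and $y\in\Lambda^{n-2}B$.
Computing $[L(b),L(a,y)]$ in two ways gives
\[
L(L(b)a,y)+L(a,L(b)y)=-L(L(a,y)b).
\]
The first and the last operators have all arguments in $B$. So
$L(a,L(b)y)$ preserves $J$. The element $L(b)y$ is obtained from
$b\otimes y$ by applying the map
\[
\Lambda^{n-1}B\otimes\Lambda^{n-2}B\to\Lambda^{n}B\otimes\Lambda^{n-3}B
\]
that moves one factor to the left, and then taking the product of the first
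$n$ factors. This map is surjective: it is the raising operator from weight
$1$ to weight $3$ in the locally finite $\mathfrak{sl}_2$-module
$\Lambda(B\otimes\CC^2)$. Hence the elements $L(b)y$ span
$[B,\dots,B]\wedge\Lambda^{n-3}B$. By continuity, $L(a,y)J\subseteq J$ for
all $y$.

Let $k\ge2$, $a\in A$, and let $y$ be an exterior product of $n-2$ elements
of which at most $k-1$ lie outside $B$. Apply \eqref{eq:P} to
$(c_1,\dots,c_n)=(b_1,\dots,b_{n-1},a)$ with $b_i\in B$. The left-hand side
and the summands with $i<n$ preserve $J$ by induction. So
$L(b_1,\dots,b_{n-1})L(a,y)J\subseteq J$. Thus the image of $L(a,y)J$ in
the simple algebra $B/J$ is central, and hence zero.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose $\s$ is a closed ideal of a linearly compact Filippov algebra $A$.
Then $A=\s\oplus Z$, where $Z=\{z\in A\mid[z,\s,\dots,\s]=0\}$ is a closed
ideal.
\end{lemma}

\begin{proof}
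The closed subspace $Z$ is invariant under all derivations that preserve
$\s$. So it is an ideal, and $Z\cap\s=0$. Let $a\in A$. We will change $a$
modulo $\s$ so that $a\in Z$.

In types (W) and (SW), the operator $t=x_1D_1-\frac1{n-1}$ is inner by
\eqref{eq:gl}. So it extends to a derivation of $A$ with values in $\s$.
It is diagonal on monomials, with eigenvalues in $\mathbb Z-\frac1{n-1}$.
None of these is an integer, since $n\ge3$. In particular, $t$ is
invertible on $\s$, and we may assume $ta=0$. If $s_1,\dots,s_{n-1}$ are
monomials, then $t$ multiplies $[a,s_1,\dots,s_{n-1}]\in\s$ by an integer.
So this product vanishes, and $a\in Z$ by continuity.

In types (O) and (S), we first check that $\g$ acts on $A$. Suppose
$T=L(b)$, $b\in\Lambda^{n-1}\s$, vanishes on $\s$. For
$b'\in\Lambda^{n-1}\s$ we have $[T,L(b')]=L(Tb')=0$ on $A$. Hence
$L(b')TA=TL(b')A=0$, so $TA\subseteq\s\cap Z=0$, as required. The Lie
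algebra $\g_0$ is semisimple, and $\s$ is a direct product of
finite-dimensional $\g_0$-modules. By Whitehead's lemma we may assume
$\g_0a=0$. This settles type (O). In type (S), $g\mapsto ga$ is a
homomorphism of $\g_0$-modules $\g_k\to\s$. It is zero by the comparison of
highest weights above. So $a\in Z$ by continuity.
\end{proof}

\section{Structure of simple Filippov pseudoalgebras}\label{sec4}

\subsection{The case $H=U(\h)$}

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $H=U(\h)$, where $\h$ is a finite-dimensional complex Lie
algebra. Up to isomorphism, the simple finite Filippov $H$-pseudoalgebras
\textup{(}with an odd part allowed\textup{)} are the following:
\begin{enumerate}
\item $\Cur O$;
\item $\Cur S(\dd,\chi)'$, where $\dd\subseteq\h$ is a subalgebra of
dimension $n$ and $\chi$ is a trace form on $\dd$;
\item $\Cur W(\dd)$, where $\dd\subseteq\h$ is a subalgebra of dimension $n-1$;
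\item $\Cur SW(\dd)$, where $\dd\subseteq\h$ is a subalgebra of dimension one.
\end{enumerate}
The pseudoalgebras in this list are pairwise non-isomorphic.
\end{theorem}

In the next two lemmas, $V\ne0$ is an arbitrary finite perfect $n$-ary
pseudoalgebra, $n\ge2$. No identities are assumed.

\begin{lemma}\label{lem:min}
The coalgebra $V^\vee$ has a minimal nonzero subcoalgebra $C$. The algebra
$C^*$ is a simple quotient of $\A(V)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tor}, $V$ is not torsion, so $V^\vee\ne0$. Choose
generators $v_1,\dots,v_N$ of $V$. They give an embedding
$V^\vee\subseteq H^N$. Define the degree on $V^\vee$ by the PBW filtration,
and on $(V^\vee)^{\otimes n}$ by its tensor power. Write the products of the
generators as $\sum_\beta F_\beta\otimes_Hv_\beta$, and let $\ell$ bound the
total degrees of all $F_\beta\in H^{\otimes n}$. Then
$\deg\delta\varphi\le\deg\varphi+\ell$.

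Let $C$ be a nonzero subcoalgebra, and let $\varphi\in C$ be a nonzero
element of the least possible degree $k$. Choosing a basis of $C$ with
linearly independent leading terms, we see that nonzero elements of
$C^{\otimes n}$ have degree at least $nk$. Since $\delta\varphi\ne0$,
\begin{equation}\label{eq:deg}
k\le\ell/(n-1).
\end{equation}
So every nonzero subcoalgebra meets the finite-dimensional space $F$ of
elements of degree at most $\ell/(n-1)$. Choose one whose intersection with
$F$ has the least dimension. The smallest subcoalgebra containing this
intersection is minimal. Its dual has no nontrivial closed ideals, and it
has a nonzero product because $\delta$ is injective.
\end{proof}

Fix such a $C$, and let $\dd=\{\partial\in\h\mid C\partial\subseteq C\}$.
This is a subalgebra of $\h$. The following statement is a version of the
theorems of Blattner and Guillemin \cite{Bl,G}, which are used for the same
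purpose in \cite{BDK}.

\begin{lemma}\label{lem:ind}
The natural map $C\otimes_{H_\dd}H\to V^\vee$ is injective. Consequently,
$C$ is a finitely generated torsion-free $H_\dd$-module.
\end{lemma}

\begin{proof}
Let $\partial_1,\dots,\partial_m$ be a basis of a complement to $\dd$ in
$\h$. Put
$\partial^{[\alpha]}=\partial_1^{\alpha_1}\cdots\partial_m^{\alpha_m}/\alpha!$
and $C_k=\sum_{|\alpha|\le k}C\partial^{[\alpha]}$. By the PBW theorem, it
suffices to show that the map
\begin{equation}\label{eq:inj}
(c_\alpha)_{|\alpha|=k}\mapsto\sum_\alpha c_\alpha\partial^{[\alpha]}+C_{k-1},
\qquad c_\alpha\in C,
\end{equation}
is injective for each $k\ge1$.

Let $k=1$, and let $K\subseteq C\otimes\CC^m$ be the kernel. Pairing
$\delta$ with elements of $\A(V)$ in all places but one defines operators
on $V^\vee$, and $C$ is irreducible under them. For such an operator $t$,
the formula $\delta(c\partial)=\delta(c)\Delta(\partial)$ gives
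$t(c\partial)\equiv t(c)\partial\pmod C$. So $K$ is invariant under these
operators. As $C$ has at most countable dimension, the even operators on
$C$ commuting with them are scalar, by Dixmier's form of Schur's lemma.
Hence $K=C\otimes K_0$ for a subspace $K_0\subseteq\CC^m$. By the
definition of $\dd$, we have $K_0=0$.

Let $k\ge2$, and suppose $\sum_{|\alpha|\le k}c_\alpha\partial^{[\alpha]}=0$.
Apply $\delta$, and reduce the first tensor factor modulo $C$ and the second
one modulo $C_{k-2}$. With $\epsilon_i$ denoting the unit multi-indices,
what remains is
\[
\sum_{i}\sum_{|\beta|=k-1}\delta(c_{\beta+\epsilon_i})\,
(\partial_i\otimes\partial^{[\beta]}\otimes1\otimes\dots\otimes1)=0
\]
in $(C_1/C)\otimes(C_{k-1}/C_{k-2})\otimes C^{\otimes(n-2)}$. By the
injectivity of \eqref{eq:inj} in degrees $1$ and $k-1$, all
$\delta(c_{\beta+\epsilon_i})$ vanish. So $c_\alpha=0$ for $|\alpha|=k$.

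The last assertion holds because $V^\vee$ is Noetherian and torsion-free,
and $H$ is free over $H_\dd$.
\end{proof}

Now let $V$ be a Filippov pseudoalgebra. By Theorem~\ref{thm:CK}, $C^*$ is
one of the algebras $\s$. The Lie algebra $\dd$ acts on it by continuous
derivations. By Lemma~\ref{lem:der}, this action lifts to
$\hat\s=\OO_r\otimes E$:
\[
\partial\mapsto\xi_\partial\otimes1+m_\partial,\qquad\partial\in\dd .
\]

\begin{lemma}\label{lem:model}
We have $\dim\dd=r$. There is a standard $H_\dd$-pseudoalgebra $P$ and a
$\dd$-equivariant isomorphism of topological algebras $\hat\s\simeq\A(P)$.
\end{lemma}

\begin{proof}
If $\xi_\partial$ vanishes at the origin, then $\partial$ preserves the
filtration of $\hat\s$ by the order of vanishing. So it acts locally
finitely on $C$. As $C$ is torsion-free, $\partial=0$. Thus
$\partial\mapsto\xi_\partial(0)$ embeds $\dd$ into $\CC^r$.

Let $\hat C$ be the continuous dual of $\hat\s$. It contains $C$ with
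codimension at most one, so it is finitely generated over $H_\dd$. For the
dual filtration we have
$\operatorname{gr}\hat C=\operatorname{Sym}(\CC^r)\otimes E^*$, and
$\partial$ acts on this space as multiplication by $\xi_\partial(0)$. Hence
$\operatorname{gr}\hat C$ is free over $\operatorname{Sym}(\dd)$, and
$\hat C$ is free of the same rank over $H_\dd$. This rank is finite only if
$\dim\dd=r$, and then $\hat C=E^*\otimes H_\dd$.

Dually, the map $s\mapsto(h\mapsto(hs)(0))$ is an isomorphism of
$\dd$-modules $\hat\s\to X_\dd\otimes E$. The same formula, applied to the
action $\partial\mapsto\xi_\partial$, is an isomorphism of algebras
$\OO_r\to X_\dd$. The two maps are compatible with the multiplication of
$\hat\s$ by functions. In other words, $\hat\s$ has an $\OO_r$-basis
annihilated by $\dd$. Let us write the product in this basis, using the
vector fields $f\mapsto f\partial_i$ instead of the $D_i$.

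In type (O), we have $\dd=0$ and $P=O$. In types (W) and (SW), formulas
\eqref{eq:gauge} show that the product equals that of $\A(W(\dd))$ or
$\A(SW(\dd))$ multiplied by an invertible function $a$. In type (S), the
$m_\partial$ are constants, so $\chi(\partial)=-m_\partial$ is a trace form.
The invariant basis consists of one invertible function $u$, and
$\xi_\partial u=\chi(\partial)u$. As an element of $X_\dd$, this function is
a multiple of the character extending $\chi$. By \eqref{eq:u},
\[
[uf_1,\dots,uf_n]=a\,u\det(f_j\bar\partial_i)
\]
for an invertible function $a$. So the product is that of $\A(S(\dd,\chi))$
multiplied by $a$.

In all three types, $\dd$ acts by derivations of both products. Hence
$\xi_\partial a=0$ for all $\partial\in\dd$, and $a$ is a constant.
Rescaling the basis makes $a=1$.
\end{proof}

Thus $C$ is identified with a submodule of $P^\vee$, which is all of
$P^\vee$ except in type (S), where it has codimension one. We extend the
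elements of $P^\vee$ to $H$-linear maps $\Cur P\to H$.

\begin{proposition}\label{prop:back}
Let $M$ be a finite Filippov pseudoalgebra, and let $\pi:\A(M)\to\s$ be a
continuous $\dd$-equivariant homomorphism with dual map $\pi^*:C\to M^\vee$.
There is a unique homomorphism of pseudoalgebras $\theta:M\to\Cur P$ such
that $\varphi\circ\theta=\pi^*\varphi$ for all $\varphi\in C$. If $M=V$ and
$\pi$ is the quotient map, then $\theta(V)=\Cur P'$.
\end{proposition}

\begin{proof}
For $v\in M$, the map $\varphi\mapsto(\pi^*\varphi)(v)$ is a homomorphism of
right $H_\dd$-modules $C\to H$. It extends uniquely to $P^\vee$; in type (S)
this is Lemma~\ref{lem:ext}. Since $P$ is free, the extension is an element
$\theta(v)$ of $\Hom_{H_\dd}(P^\vee,H)=\Cur P$. By uniqueness, $\theta$ is
$H$-linear.

In the same way, an element of
$H^{\otimes n}\otimes_H\Cur P=\Hom_{H_\dd}(P^\vee,H^{\otimes n})$ is
determined by its values on $C$. The values of
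$(\id\otimes_H\theta)\mu(v_1,\dots,v_n)$ and of
$\mu(\theta v_1,\dots,\theta v_n)$ at $\varphi\in C$ are
\[
\delta(\pi^*\varphi)(v_1,\dots,v_n)\qquad\text{and}\qquad
\bigl((\pi^*)^{\otimes n}\delta\varphi\bigr)(v_1,\dots,v_n).
\]
They coincide because $\pi$ is a homomorphism. So $\theta$ is a homomorphism.

Let $M=V$. We claim that $Q=\Cur P/\theta(V)$ is torsion. In type (S) this
holds because $\theta\ne0$ and $\Cur P$ has rank one. In the other types,
$\Hom_H(Q,H)$ is the kernel of the map
$(\Cur P)^\vee=C\otimes_{H_\dd}H\to V^\vee$, which is zero by
Lemma~\ref{lem:ind}. Now Lemma~\ref{lem:tor} gives
$\theta(V)\supseteq\Cur P'$. The opposite inclusion holds since $V$ is
perfect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed pseudoalgebras are simple by Proposition~\ref{prop:simple}. A
simple finite $V$ is perfect, so Proposition~\ref{prop:back} gives a
surjection $V\to\Cur P'$. It is injective because $V$ is simple.

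The ranks in the four cases are $n+1$, $1$, $1$, $n-1$. Consider an
isomorphism $\Cur P_1'\to\Cur P_2'$ between two pseudoalgebras of rank one.
By Lemma~\ref{lem:ext}, it extends to an isomorphism of the free modules
$\Cur P_1\to\Cur P_2$. The units of $H$ are scalars, so the generator goes
to a multiple of the generator. Since $H^{\otimes n}$ is a domain, the
tensors defining the two products are proportional. Each of them is a
decomposable element of $\Lambda^nH$, and so determines an $n$-dimensional
subspace of $H$. This subspace is
$\{\partial+\chi(\partial)\mid\partial\in\dd\}$ in type (S) and
$\dd\oplus\CC1$ in type (W). Hence the type, $\dd$ and $\chi$ are
invariants.

For $V=\Cur SW(\dd)$ we may take $\ell=1$ in \eqref{eq:deg}. So every
nonzero subcoalgebra of $V^\vee=E^*\otimes H$ meets $E^*\otimes1$. The
subcoalgebra $E^*\otimes H_\dd$ is minimal, since its dual is simple.
Therefore it is the only minimal one, and its stabilizer $\dd$ is an
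invariant of $V$.
\end{proof}

\begin{theorem}\label{thm:ss}
A finite Filippov $H$-pseudoalgebra is semisimple if and only if it is
isomorphic to an $H$-submodule $V$ such that
\[
\bigoplus_{i=1}^m\Cur P_i'\subseteq V\subseteq\bigoplus_{i=1}^m\Cur P_i
\]
for some standard pseudoalgebras $P_i$ over subalgebras $\dd_i\subseteq\h$.
In particular, if $\dim\h<n$, then every finite semisimple Filippov
pseudoalgebra is a direct sum of simple ones.
\end{theorem}

\begin{proof}
Such a submodule is a torsion-free subalgebra, and it is torsion modulo
$\bigoplus_i\Cur P_i'$. So each of its nonzero ideals meets this direct sum
and therefore contains a simple summand. Hence $V$ is semisimple.

Conversely, let $V$ be semisimple. It is torsion-free by
Lemma~\ref{lem:tor}. Inside a given nonzero ideal, choose a nonzero ideal
$I_0$ of $V$ of the least rank. By Lemma~\ref{lem:tor}, every nonzero ideal
of $V$ contained in $I_0$ contains $I_0'\ne0$. Thus $I_0'$ is a minimal
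ideal. Minimal ideals are perfect, and distinct ones annihilate each other.
So their sum is direct, and there are finitely many of them.

Let $I$ be a minimal ideal. Construct $\s$, $\dd$ and $P$ from the perfect
pseudoalgebra $I$ as above. The image $B$ of $\A(I)$ in $\A(V)$ is a closed
$\h$-invariant ideal in which $[B,\dots,B]$ is dense. By \eqref{eq:ann},
the product of $\A(I)$ factors through a map
$\A(V)\times\A(I)^{n-1}\to\A(I)$. So the kernel of $\A(I)\to B$ is central
and maps to zero in $\s$. Hence $\s=B/J$ for a closed $\dd$-invariant ideal
$J$ of $B$.

By Lemma~\ref{lem:ideal}, $J$ is an ideal of $\A(V)$. By
Lemma~\ref{lem:split}, $\A(V)/J=\s\oplus Z$, and $Z$ is $\dd$-invariant.
Apply Proposition~\ref{prop:back} to the resulting projection
$\A(V)\to\s$. We get a homomorphism $\theta_I:V\to\Cur P$ that extends the
one constructed for $I$. So $\theta_I(I)=\Cur P'$, and $\theta_I$ is
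injective on $I$ by minimality. The other minimal ideals are mapped into
the annihilator of $\Cur P'$ in $\Cur P$. This annihilator is a submodule
meeting $\Cur P'$ trivially, so it is torsion and hence zero.

The sum of the maps $\theta_I$ has no minimal ideal in its kernel, so it is
the required embedding. If $\dim\h<n$, then type (S) does not occur, and
$P_i'=P_i$ for all $i$.
\end{proof}

\begin{corollary}
For $n\ge3$ there are exactly two simple finite $n$-Lie conformal
superalgebras: $\Cur O$, of rank $n+1$, and $SW(\CC\partial)$, of rank
$n-1$. Every finite semisimple $n$-Lie conformal superalgebra is a direct
sum of copies of these two.\qed
\end{corollary}

For $n=2$, the formula defining $SW(\CC\partial)$ gives the Virasoro
conformal algebra.

Lemmas \ref{lem:min} and \ref{lem:ind} apply equally to Malcev
pseudoalgebras, which were defined in \cite{Kol1}.

\begin{theorem}\label{thm:malcev}
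A simple finite Malcev $H$-pseudoalgebra $V$ \textup{(}with an odd part
allowed\textup{)} is either a Lie pseudoalgebra or the current algebra over
the simple seven-dimensional Malcev algebra.
\end{theorem}

\begin{proof}
We use two known results in characteristic zero. A prime non-Lie Malcev
superalgebra has zero odd part \cite{Sh}. A prime non-Lie Malcev algebra
embeds into a central simple seven-dimensional Malcev algebra over an
extension of the base field \cite{F1}; over $\CC$, there is only one simple
finite-dimensional non-Lie Malcev algebra.

Take $C$ as in Lemma~\ref{lem:min}. The ideal $C^\perp$ is proper, hence
zero. So if $C^*$ is a Lie superalgebra, then $V$ is a Lie pseudoalgebra.
Suppose it is not. The algebra $C^*$ is prime, because its nonzero ideals
are dense. By the quoted results it is even, and its multiplication algebra
satisfies a polynomial identity. The multiplication algebra acts
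irreducibly on $C$ with commutant $\CC$. By Kaplansky's theorem,
$\dim C<\infty$. So $C^*$ is the seven-dimensional algebra, and $\dd=0$
since $C$ is torsion-free over $H_\dd$. The proof of
Proposition~\ref{prop:back}, with $P=C^*$, now gives $V\simeq\Cur C^*$.
\end{proof}

\subsection{The case $H=U(\h)\#\CC[\Gamma]$}\label{subsec:smash}

Let a group $\Gamma$ act on $\h$ by automorphisms, and let
$H=U(\h)\#\CC[\Gamma]$. By \cite[Section~5]{BDK}, an $H$-pseudoalgebra is a
$U(\h)$-pseudoalgebra with a compatible action of $\Gamma$, subject to a
finiteness condition. It satisfies the same identities over both Hopf
algebras, and its ideals over $H$ are the $\Gamma$-invariant ideals over
$U(\h)$.

\begin{theorem}
Let $V$ be a simple Filippov $H$-pseudoalgebra that is finitely generated
over $U(\h)$. As a $U(\h)$-pseudoalgebra, $V$ is a finite direct sum of
pseudoalgebras from Theorem~\textup{\ref{thm:main}}, and $\Gamma$ permutes
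the summands transitively.
\end{theorem}

\begin{proof}
We work over $U(\h)$. The ideal $V'$ is nonzero and $\Gamma$-invariant, so
$V$ is perfect. As $V$ is Noetherian, it has a maximal ideal $I$, and the
quotient by any maximal ideal is simple.

For distinct maximal ideals $I_1,\dots,I_m$, the map
$V\to\bigoplus_jV/I_j$ is onto. Indeed, by induction the only maximal
ideals containing $I_1\cap\dots\cap I_{m-1}$ are $I_1,\dots,I_{m-1}$, so
this intersection together with $I_m$ spans $V$. Each $V/I_j$ has positive
rank, so $m$ does not exceed the rank of $V$.

Hence the $\Gamma$-orbit of $I$ is finite. The intersection of the ideals
in this orbit is a proper $\Gamma$-invariant ideal, so it is zero. Thus $V$
is the direct sum of the corresponding simple quotients, which $\Gamma$
permutes transitively. They are described by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
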